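\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\pt}{\partial_t}
\newcommand{\tv}{\tilde v}
\newcommand{\td}{\tilde d}
\newcommand{\tq}{\tilde q}
\newcommand{\tz}{\tilde z}
\newcommand{\sy}[1]{(\nabla #1)_{\mathrm{sym}}}
\newcommand{\sk}[1]{(\nabla #1)_{\mathrm{skw}}}
\newcommand{\ym}[1]{\langle\!\langle\nu_t,#1\rangle\!\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
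\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Kpr}{\mathcal K_{\mathrm{pr}}}

\title{A short proof that measure-valued solutions to the Ericksen--Leslie system\\
with the Oseen--Frank energy are dissipative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ericksen--Leslie system with the Oseen--Frank energy in three space
dimensions. A theorem of Lasarzik states that the expectation of a suitable measure-valued
solution is a dissipative solution. We give a short, self-contained proof. A null Lagrangian
bounds all defect measures by the energy defect, and the linearization of one
first-variation identity collects the elastic terms into a single Taylor remainder. The
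exponential weight in the original statement lacks two terms. We add them and show by
counterexamples that neither can be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

The Ericksen--Leslie system describes a nematic liquid crystal by a velocity field $v$ and a
unit vector field $d$, the director. The energy bounds give no strong compactness of
$\nabla d$, so the global theory in three dimensions works with generalized solutions. For
the Oseen--Frank energy, Lasarzik constructed measure-valued solutions~\cite{Lmv} and proved
their weak-strong uniqueness~\cite{Lws}. In~\cite{L} he introduced dissipative solutions,
modelled on those of Lions for the Euler equations~\cite{Lions}. They involve no measures and
are defined by a relative energy inequality in the tradition of Dafermos~\cite{Daf79}. The
main result of that paper, \cite[Theorem~3.8]{L}, says that the expectation of a suitable
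measure-valued solution is a dissipative solution.

The proof in~\cite{L} carries the Young measure through the whole calculation. It takes from
\cite[Lemmas~4.1 and~4.2, Propositions~5.1 and~6.1]{Lws} coercivity estimates for a
measure-valued relative energy, integration-by-parts formulae for the individual parts of the
energy, and a term-by-term treatment of the remainders. The proof below needs none of these.
It rests on three observations.
\begin{enumerate}
\item A pointwise inequality for a null Lagrangian shows that the energy defect dominates
every defect in the equations. This removes the measures before any comparison is made.
\item Every test director solves a linear equation $\pt\td=X\td$, where $X$ is the sum of a
transport and a rotation. The first variation of the energy at $a$ in the direction $Xa$ is an
integral of a polynomial in $(a,\nabla a)$. Linearizing this identity at $\td$ shows that the
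elastic terms add up to the Taylor remainder of that polynomial.
\item Viscosity, relaxation of the director and their coupling form one coercive bilinear
form that depends Lipschitz continuously on the director. One estimate handles all of them.
\end{enumerate}

The statement needs a correction. The inequality in~\cite{L} contains a weight $\cK$, and with
the weight printed there the theorem is false, even for the state of rest. We prove it with
the two terms $\|\sk\tv\|_{L^\infty}$ and $\|\nabla\td\|^2_{L^\infty(L^\infty)}$ added to
$\cK$, and we show that it fails if either is left out. The class of solutions, the class of
test functions and all other terms and constants of the inequality are those of~\cite{L}.

Several ingredients are known. The null Lagrangian is a variant of the one in
\cite[Proposition~5.1]{Lmv} and \cite[Lemma~5.1]{L}. Bounding defect measures by an energy
defect is standard in the theory of measure-valued solutions~\cite{BDS,FGSW}. Giesselmann,
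Lattanzio and Tzavaras~\cite{GLT} obtain a relative stress by linearizing the identity between
stress and variational derivative; the second observation extends their argument to rotations
of the director. Making a nonconvex relative energy coercive by a lower-order term goes back
at least to Dafermos~\cite{Daf86}; see also Koumatos and Spirito~\cite{KS} and
Laux~\cite{Laux}. For the Ericksen--Leslie system, dissipative solutions are also obtained
from an approximation scheme in~\cite{Lapp}. Lasarzik and Reiter~\cite{LR} prove a relative
energy inequality for the one-constant energy and smoother test functions. Like them, we work
with an upper bound for the energy rather than with the energy itself. We know of no other
proof of the theorem for the Oseen--Frank energy.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main} contains the definitions
and the theorem. The whole proof is in Section~\ref{sec:proof}. Section~\ref{sec:ex} gives the
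counterexamples, which the proof does not use.

\subsection{Notation}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^{3,1}$. We write $\|\cdot\|_p$ for the
norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the integral over $\Omega$ of a Euclidean scalar
product, and $L^p(Y)$ for $L^p(0,T;Y)$. The spaces $L^2_\sigma$, $H^1_{0,\sigma}$ and
$W^{1,3}_{0,\sigma}$ are the closures of the solenoidal test functions $C^\infty_{c,\sigma}$.
We set $(\nabla a)_{ij}=\partial_ja_i$ and $v\cdot\nabla a=(\nabla a)v$. The cross product of a
vector and a matrix is taken column by column, and $e_1,e_2,e_3$ is the standard basis. For a
matrix $S$, the vector $\curl S$ is defined by $(S-S^T)h=\curl S\times h$. Thus
$\curl(\nabla a)$ is the usual curl of $a$, and $|\curl S|^2=|S|^2-\tr(S^2)$.

Constants $c>0$ depend only on $\Omega$, the material constants and the number $k$
in~\eqref{k}. Constants $C>0$ may also depend on the norm $\|\nabla\td\|_{L^\infty(L^3)}$ of
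the test director.

\section{Model}\label{sec:model}

\subsection{Governing equations}

For an energy density $F(h,S)$, put $\cF(d)=\int_\Omega F(d,\nabla d)\de x$ and
$q=F_h(d,\nabla d)-\dv F_S(d,\nabla d)$, and let $z=d\times q$. The system is
\begin{align}
\pt v+v\cdot\nabla v+\nabla\pi+\dv T^E(d,\nabla d)-\dv T^L&=g, &\dv v&=0,\label{nav}\\
d\times(\pt d+v\cdot\nabla d)+M_dv+z&=0, &|d|&=1,\label{dir}
\end{align}
with $v=0$ and $d=d_1$ on $\partial\Omega$, where $d_1$ does not depend on time. The initial
values are $v_0\in L^2_\sigma$ and a unit vector field $d_0\in H^1$ with trace $d_1$, and
$g\in L^2((H^1_{0,\sigma})^*)$. Here
\[
T^E(h,S)=S^TF_S(h,S),\qquad M_hv=h\times\bigl(\lambda\sy vh-\sk vh\bigr).
\]
With $D=\sy v$, $e=\pt d+v\cdot\nabla d-\sk vd$ and Parodi's relation
$\mu_2+\mu_3=\lambda$, the Leslie stress is
\[
T^L=\mu_1(d\cdot Dd)\,d\otimes d+\mu_4D
+\bigl(d\otimes((\mu_5+\mu_6)Dd+\lambda e)\bigr)_{\mathrm{sym}}
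+\bigl(d\otimes(\lambda Dd+e)\bigr)_{\mathrm{skw}} .
\]
We assume $\mu_1>0$, $\mu_4>0$ and $\mu_5+\mu_6>\lambda^2$. Since $e\perp d$,
equation~\eqref{dir} says that $e=-\lambda(Dd-(d\cdot Dd)d)-z\times d$. Inserting this gives
\begin{equation}\label{leslie}
T^L:\nabla\varphi=V_dv\cdot V_d\varphi-z\cdot M_d\varphi ,
\end{equation}
where
\[
V_hv=\Bigl(\sqrt{\mu_1+\lambda^2}\;h\cdot\sy vh,\
\sqrt{\mu_5+\mu_6-\lambda^2}\;\sy vh,\ \sqrt{\mu_4}\,\sy v\Bigr).
\]
We combine the Leslie stress and the last two terms of~\eqref{dir} in the bilinear form
\begin{equation}\label{B}
\cB_d\bigl((v,z),(\varphi,y)\bigr)=(V_dv,V_d\varphi)-(z,M_d\varphi)+(M_dv+z,y).
\end{equation}
On the diagonal it equals the dissipation $\|V_dv\|_2^2+\|z\|_2^2$.

\subsection{The Oseen--Frank energy}

The energy density is $F(h,S)=\frac12\Lambda[S]+\frac12\Theta[S\otimes h]$. Here
$\Lambda[S]=k_1(\tr S)^2+k_2|\curl S|^2$ and $\Theta[\Gamma]=\Theta(\Gamma,\Gamma)$, where
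$\Theta$ is the positive semidefinite bilinear form on third-order tensors given by
\[
\Theta(S\otimes h,S'\otimes h')=k_3\tr S\tr S'\,h\cdot h'
+k_4(h\cdot\curl S)(h'\cdot\curl S')+k_5(h\times\curl S)\cdot(h'\times\curl S').
\]
We denote by $|\Theta|$ the Euclidean norm of its coefficient tensor. All $k_i$ are positive.
For $|h|=1$ this is the Oseen--Frank density with splay, twist and bend constants
$K_1=k_1+k_3$, $K_2=k_2+k_4$ and $K_3=k_2+k_5$. We fix $k>0$ such that
\begin{equation}\label{k}
k\|\nabla a\|_2^2\le\frac12\int_\Omega\Lambda[\nabla a]\de x\qquad\text{for all }a\in H^1_0 ;
\end{equation}
one may take $k=\frac12\min\{k_1,k_2\}$. The weak form of $d\times q$ contains the function
\[
\tau(h,S)=h\times F_h(h,S)+\sum_{j=1}^3Se_j\times F_S(h,S)e_j .
\]

\section{Generalized solvability concepts and main result}\label{sec:main}

\subsection{Dissipative solutions}

A \emph{test pair} $(\tv,\td)$ satisfies $|\td|=1$, $\td=d_1$ on $\partial\Omega$, and
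\begin{align*}
\tv&\in L^\infty(L^2_\sigma)\cap L^2(L^\infty\cap W^{1,3}_{0,\sigma})\cap L^1(W^{1,\infty})
\cap W^{1,2}((H^1_{0,\sigma})^*),\\
\td&\in L^\infty(W^{1,\infty})\cap L^2(W^{2,3})\cap W^{1,1}(W^{1,3}\cap L^\infty).
\end{align*}
Let $\tq$ be the variational derivative of $\cF$ at $\td$. Given $(v,d,z)$, we put
\[
u=v-\tv,\quad \xi=d-\td,\quad \tz=\td\times\tq,\quad
L=\|\nabla\td\|_{L^\infty(L^\infty)},\quad \kappa=|\Theta|^2L^2/k .
\]
The relative energy, its modification, and the relative dissipation are
\begin{align*}
\cE&=\frac12\|u\|_2^2+\frac12\int_\Omega\Lambda[\nabla\xi]
+\Theta[\nabla d\otimes d-\nabla\td\otimes\td]\de x,\\
\cE_\kappa&=\cE+\int_\Omega\Theta(\nabla\xi\otimes\xi,\nabla\td\otimes\td)\de x
+\frac\kappa2\|\xi\|_2^2,\\
\cW&=\|V_dv-V_{\td}\tv\|_2^2+\|z-\tz\|_2^2 .
\end{align*}
The residual $\cA$ of the test pair in \eqref{nav}--\eqref{dir} acts on
$(\varphi,y)\in H^1_{0,\sigma}\times L^2$ by
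\begin{equation}\label{A}
\begin{split}
\langle\cA,(\varphi,y)\rangle={}&\langle\pt\tv-g,\varphi\rangle+(\tv\cdot\nabla\tv,\varphi)
-(T^E(\td,\nabla\td),\nabla\varphi)\\
&+\bigl(\td\times(\pt\td+\tv\cdot\nabla\td),y\bigr)
+\cB_{\td}\bigl((\tv,\tz),(\varphi,y)\bigr).
\end{split}
\end{equation}

\begin{definition}[Dissipative solution]\label{def:diss}
Let $v\in C_w([0,T];L^2_\sigma)\cap L^2(H^1_{0,\sigma})$, $d\in C_w([0,T];H^1)$ and
$z\in L^2(L^2)$ satisfy~\eqref{dir} and the initial and boundary conditions. The triple
$(v,d,z)$ is a \emph{dissipative solution with weight $\cK$} if, for every test pair and every
$t\in[0,T]$,
\begin{equation}\label{rel}
\begin{split}
\frac12\cE(t)&+\frac12\int_0^t\cW(s)\exp\Bigl(\int_s^t\cK\Bigr)\de s
\le\cE_\kappa(0)\exp\Bigl(\int_0^t\cK\Bigr)\\
&+\int_0^t\bigl\langle\cA,(\tv-v,\;d\times\tq-z+\kappa\,d\times\td)\bigr\rangle
\exp\Bigl(\int_s^t\cK\Bigr)\de s .
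\end{split}
\end{equation}
\end{definition}

The weight printed in \cite[Definition~3.1]{L} is
\begin{equation}\label{Kpr}
\begin{split}
\Kpr=C\bigl(&\|\tv\|_\infty^2+\|\tv\|_{W^{1,3}}^2+\|\nabla^2\td\|_3^2+\|\nabla\td\|_6^4
+\|\pt\td\|_\infty+\|\pt\td\|_{W^{1,3}}\\
&+\|\sy\tv\|_\infty+L^4\|d\times\td\|_3^2+1\bigr).
\end{split}
\end{equation}

\begin{remark}[Conventions]
In~\eqref{A}, the Leslie stress of the test pair has the form~\eqref{leslie}. This is the form
used in the proof in~\cite{L}. If one keeps $\tilde e$ in the stress instead, the same
inequality is written by adding $M_{\td}u$ to the second component of the pair on which $\cA$
acts in~\eqref{rel}. We have also corrected two evident misprints in \cite[Definition~3.1]{L}:
a missing factor $d$ in the director equation, and $\nabla\td$ in place of $\nabla\tv$ in the
term $M_{\td}\tv$.
\end{remark}

\subsection{Measure-valued solutions}

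A generalized Young measure consists of probability measures $\nu^o_{x,t}$ on $\R^{3\times3}$,
finite measures $m_t\ge0$ on $\overline\Omega$, and probability measures $\nu^\infty_{x,t}$ on
$\{|h|\le1,\ |S|=1\}$. A function $f(x,h,S)$ is \emph{admissible} if
\[
\hat f(x,h,S)=(1-|h|^2)(1-|S|^2)\,
f\Bigl(x,\frac h{\sqrt{1-|h|^2}},\frac S{\sqrt{1-|S|^2}}\Bigr)
\]
extends continuously to $x\in\overline\Omega$, $|h|\le1$, $|S|\le1$. For such $f$ one sets
\[
\ym f=\int_\Omega\int f(x,d(x,t),S)\,\nu^o_{x,t}(\mathrm dS)\de x
+\int_{\overline\Omega}\int\hat f(x,h,S)\,\nu^\infty_{x,t}(\mathrm dh,\mathrm dS)\,
m_t(\mathrm dx).
\]
It is a generalized \emph{gradient} Young measure if, for a.e.\ $t$, there is a sequence
$d_j\rightharpoonup d(t)$ in $H^1$ such that
$\int_\Omega f(x,d_j,\nabla d_j)\de x\to\ym f\in\R$ for all admissible $f$ (compare the proof
of \cite[Lemma~5.1]{L}). We impose no boundary condition on $d_j$.

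A defect measure consists of finite measures $\mu_t\ge0$ on $\overline\Omega$ and probability
measures $\nu^\mu_{x,t}$ on the unit sphere of $\R^{3\times3\times3}$. The total elastic stress
acts on $\varphi\in C^\infty_{c,\sigma}$ by
\[
\sigma(\varphi)=\ym{T^E:\nabla\varphi}
+2\int_{\overline\Omega}\int\sum_{i,j,l,n}\Gamma_{ijl}\Gamma_{ijn}\,\partial_n\varphi_l\;
\nu^\mu_{x,t}(\mathrm d\Gamma)\,\mu_t(\mathrm dx).
\]

\begin{definition}[Suitable measure-valued solution {\cite[Definitions~3.5 and~3.7]{L}}]
\label{def:mv}
Let
\[
v\in L^\infty(L^2_\sigma)\cap L^2(H^1_{0,\sigma})\cap W^{1,2}((W^{1,3}_{0,\sigma})^*),\qquad
d\in L^\infty(H^1)\cap W^{1,2}(L^{3/2}),\qquad z\in L^2(L^2)
\]
satisfy~\eqref{dir} and the initial and boundary conditions. Let a defect measure and a
generalized gradient Young measure with $\int S\,\nu^o_{x,t}(\mathrm dS)=\nabla d(x,t)$ be
given. These form a \emph{suitable measure-valued solution} if, for a.e.\ $t$ and all
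$\varphi\in C^\infty_{c,\sigma}$ and $\psi\in C^\infty_c$,
\begin{align}
\sigma(\varphi)&=\langle\pt v-g,\varphi\rangle+(v\cdot\nabla v,\varphi)+(T^L,\nabla\varphi),
\label{mom}\\
(z,\psi)&=(d\times F_S(d,\nabla d),\nabla\psi)+\ym{\tau\cdot\psi},\label{z}
\end{align}
and
\begin{equation}\label{en}
\frac12\|v\|_2^2+\ym F+\frac12\mu_t(\overline\Omega)\le E(t):=\frac12\|v_0\|_2^2+\cF(d_0)
+\int_0^t\langle g,v\rangle-\|V_dv\|_2^2-\|z\|_2^2\de s .
\end{equation}
\end{definition}

In~\cite{L}, equations \eqref{mom} and~\eqref{z} are integrated in time. The form above follows
by taking test functions of product type from a countable dense set. The right-hand side
of~\eqref{mom} extends $\sigma$ to a bounded functional on $W^{1,3}_{0,\sigma}$, and we use
this extension from now on.

\begin{theorem}\label{thm}
For every suitable measure-valued solution, $(v,d,z)$ is a dissipative solution with weight
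\[
\cK=\Kpr+C\bigl(\|\sk\tv\|_\infty+L^2\bigr).
\]
More precisely, \eqref{rel} holds for every $\cK\in L^1(0,T)$ with $\cK\ge C\cK_0$, where
\[
\cK_0=\|\tv\|_\infty^2+\|\nabla\tv\|_3^2+\|\nabla\tv\|_\infty+\|\nabla^2\td\|_3^2
+\|\nabla\td\|_6^4+\|\pt\td\|_\infty+\|\nabla\pt\td\|_3+L^2 .
\]
The constant $C$ depends only on $\Omega$, the material constants, $k$ and
$\|\nabla\td\|_{L^\infty(L^3)}$.
\end{theorem}

\begin{remark}
If $\sk\tv$ is bounded in space and time, and $C$ is allowed to depend on this bound and on
$L$, then the theorem gives~\eqref{rel} with the formula~\eqref{Kpr} unchanged.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

Fix a suitable measure-valued solution and a test pair. The regularity in
Definition~\ref{def:mv} gives $v\in C_w([0,T];L^2_\sigma)$ and
$d\in C_w([0,T];H^1)\cap C([0,T];L^2)$, so only~\eqref{rel} has to be proved. Define the energy
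defect and the total relative energy by
\[
\cD=E-\frac12\|v\|_2^2-\cF(d),\qquad \cR=\cD+\cE_\kappa .
\]
Note that $\cD(0)=0$. For vector fields $\varphi$ and $\psi$, put
\[
Xa=\psi\times a-\varphi\cdot\nabla a,\qquad
\Phi(x,h,S)=(h\times F_S):\nabla\psi+\tau\cdot\psi-T^E:\nabla\varphi .
\]

\subsection{The energy defect}

\begin{lemma}\label{lem:defect}
We have $\cD\ge0$ on $[0,T]$. For a.e.\ $t$ and all $\varphi\in C^\infty_{c,\sigma}$ and
$\psi\in C^\infty_c$,
\[
\Bigl|(z,\psi)-\sigma(\varphi)-\int_\Omega\Phi(x,d,\nabla d)\de x\Bigr|
\le c\,(\|\nabla\varphi\|_\infty+\|\psi\|_\infty)\,\cD .
\]
\end{lemma}

\begin{proof}
Let $f(h,S)$ be a quadratic form in $S$ whose coefficients are polynomials of degree at most
two in $h$. Examples are $F$ and the components of $T^E$ and $\tau$. Such an $f$ is admissible.
Since $\nu^o$ has mean $\nabla d$, we have for $\chi\in C(\overline\Omega)$
\[
\ym{\chi f}-\int_\Omega\chi f(d,\nabla d)\de x=\int_{\overline\Omega}\chi\de D_f,\qquad
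D_f:=\Bigl(\int f(d,S-\nabla d)\de\nu^o\Bigr)\mathrm dx
+\Bigl(\int\hat f\de\nu^\infty\Bigr)m_t .
\]
The measure $D_f$ is linear in $f$, and it is nonnegative if $f\ge0$. By~\eqref{en},
\begin{equation}\label{Dlow}
\cD\ge D_F(\overline\Omega)+\tfrac12\mu_t(\overline\Omega)\ge0\qquad\text{for a.e.\ }t .
\end{equation}
The function $E$ is continuous, and $v$, $\nabla d$ and $\nabla d\otimes d$ are weakly
continuous in $L^2$. Hence $\cD$ is upper semicontinuous, and $\cD\ge0$ for all $t$.

By \eqref{z}, \eqref{Dlow} and the definition of $\sigma$, it remains to show that
$|D_f|\le c_fD_F$ in $\Omega$ for every $f$ as above. Consider
\[
\cN(h,S)=(1+|h|^2)\bigl(\tr(S^2)-(\tr S)^2\bigr)+2S^Th\cdot\bigl(Sh-(\tr S)h\bigr),
\]
which belongs to the same class. Put $w=(\tr S)^2+|\curl S|^2$ and
$b=\curl S\times h-(\tr S)h$, so that $|b|^2\le|h|^2w$. Then
\[
\cN=(1+|h|^2)(|S|^2-w)+2S^Th\cdot(S^Th+b)\ge(1+|h|^2)\bigl(|S|^2-\tfrac32w\bigr).
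\]
Since $(1+|h|^2)w\le cF$, we obtain $|f|\le c_f(1+|h|^2)|S|^2\le c_f(\cN+cF)$. It therefore
suffices to show that $D_\cN=0$ in $\Omega$.

For $\chi\in C_c^\infty(\Omega)$ and smooth $a$, integration by parts gives
\[
\int_\Omega\chi\,\cN(a,\nabla a)\de x
=-\int_\Omega(1+|a|^2)\bigl(a\cdot\nabla a-(\dv a)a\bigr)\cdot\nabla\chi\de x .
\]
This extends to bounded $a\in H^1$ by mollification, and to all $a\in H^1$ with
$|a||\nabla a|\in L^2$ by truncation. Apply it to a generating sequence $d_j$. Because
$|h|^2|S|^2$ is admissible, $|d_j|^2$ is bounded in $H^1\subset L^6$ for large $j$. Hence
$d_j\to d$ in $L^6$, while $\nabla d_j\rightharpoonup\nabla d$ in $L^2$. The right-hand side
thus converges to its value at $a=d$. This means that
$\ym{\chi\cN}=\int_\Omega\chi\,\cN(d,\nabla d)\de x$, as required.
\end{proof}

\subsection{The relative energy}

We write $\cF'(\td)[a]$ and $\cF''(\td)[a,b]$ for the first and second variations of $\cF$ at
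$\td$. They are bounded on $H^1$, since $\td$ and $\nabla\td$ are bounded. For $a\in H^1_0$ we
have $\cF'(\td)[a]=(\tq,a)$. Set
\[
p=\tq+\kappa\td .
\]

\begin{lemma}\label{lem:R}
On $[0,T]$ we have
\begin{equation}\label{coer}
\cR\ge\cD+\max\Bigl\{\frac12\cE,\ \frac\kappa4\|\xi\|_2^2\Bigr\},\qquad
\|\xi\|_6^2+\|\nabla\xi\|_2^2\le c\,\cR .
\end{equation}
The function $\cR$ is absolutely continuous, and with $U=(v,z)$,
\begin{equation}\label{dR}
\cR'=\langle g,v\rangle-\cB_d(U,U)-\langle\pt v,\tv\rangle-\langle\pt\tv,u\rangle
-(\pt d,p)-\cF''(\td)[\pt\td,\xi]-\kappa(d,\pt\td).
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=\sqrt\cE$ and $\beta=\sqrt\kappa\,\|\xi\|_2$. Since $\xi\in H^1_0$,
\eqref{k} gives $k\|\nabla\xi\|_2^2\le\alpha^2$. The middle term of $\cE_\kappa$ therefore has
modulus at most $|\Theta|L\|\nabla\xi\|_2\|\xi\|_2\le\alpha\beta$. Hence
$\cE_\kappa\ge\alpha^2-\alpha\beta+\frac12\beta^2\ge\max\{\frac12\alpha^2,\frac14\beta^2\}$.
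With Sobolev's inequality, this proves~\eqref{coer}.

Expanding the squares in $\cE$ and using
$\nabla d\otimes d-\nabla\td\otimes\td=\nabla\xi\otimes\td+\nabla\td\otimes\xi
+\nabla\xi\otimes\xi$, we find
\[
\cR=E-(v,\tv)+\frac12\|\tv\|_2^2-\cF(\td)-\cF'(\td)[\xi]+\kappa\int_\Omega(1-d\cdot\td)\de x .
\]
Each term is continuous in time and may be differentiated by the product rule. To justify
this, mollify $\tv$ and $\xi$ in time. For the velocities, $\pt v$ pairs with
$\tv\in L^2(W^{1,3}_{0,\sigma})$, and $\pt\tv$ pairs with $u\in L^2(H^1_{0,\sigma})$. For the
directors, $\tq\in L^2(L^3)\cap W^{1,1}(H^{-1})$ pairs with $\xi\in L^\infty(H^1_0)$, whose
derivative is the difference of $\pt d\in L^2(L^{3/2})$ and $\pt\td\in L^1(H^1_0)$. In
particular,
\[
\frac{\mathrm d}{\mathrm dt}\bigl(\cF(\td)+\cF'(\td)[\xi]\bigr)
=(\tq,\pt d)+\cF''(\td)[\pt\td,\xi],
\]
and \eqref{dR} follows.
\end{proof}

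\subsection{The elastic terms}

\begin{proposition}\label{prop:el}
For a.e.\ $t$, all $\varphi\in W^{1,3}_{0,\sigma}\cap W^{1,\infty}$ and all
$\psi\in W^{1,3}_0\cap L^\infty$, the quantity
\[
\ell(\varphi,\psi):=(z,\psi)-\sigma(\varphi)-(\tq,Xd)-\cF''(\td)[X\td,\xi]
\]
satisfies
$|\ell(\varphi,\psi)|\le C(\|\nabla\varphi\|_\infty+\|\psi\|_\infty+\|\nabla\psi\|_3)\,\cR$.
\end{proposition}

\begin{proof}
First let $\varphi\in C^\infty_{c,\sigma}$ and $\psi\in C_c^\infty$. For
$a\in W^{1,\infty}\cap W^{2,3}$, the product rule gives
\begin{equation}\label{noether}
\cF'(a)[Xa]=\int_\Omega\Phi(x,a,\nabla a)\de x ,
\end{equation}
because the only other term, $-\int_\Omega\varphi\cdot\nabla(F(a,\nabla a))\de x$, vanishes.
Insert $a=\td+\varepsilon b$ with $b\in C_c^\infty$, and add the coefficients of
$\varepsilon^0$ and $\varepsilon^1$. If $\Phi_1$ denotes the first-order Taylor polynomial of
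$\Phi(x,\cdot,\cdot)$ at $(\td,\nabla\td)$, the result is
\[
(\tq,X(\td+b))+\cF''(\td)[X\td,b]=\int_\Omega\Phi_1(x,\td+b,\nabla\td+\nabla b)\de x .
\]
Both sides are continuous in $b\in H^1_0$, so we may take $b=\xi$. Lemma~\ref{lem:defect} then
yields
\[
|\ell(\varphi,\psi)|\le\int_\Omega|(\Phi-\Phi_1)(x,d,\nabla d)|\de x
+c\,(\|\nabla\varphi\|_\infty+\|\psi\|_\infty)\,\cD .
\]
Put $\rho=|\nabla\xi|+|\nabla\td||\xi|$. On the segment from $(\td,\nabla\td)$ to
$(d,\nabla d)$ we have $|h|\le1$ and $|S||\xi|\le2\rho$. The polynomials $\tau$ and $T^E$ are
quadratic in $S$, and $h\times F_S$ is linear in $S$. Taylor's formula therefore gives
\[
|(\Phi-\Phi_1)(x,d,\nabla d)|\le c\,(|\nabla\varphi|+|\psi|)\rho^2+c\,|\nabla\psi||\xi|\rho .
\]
By~\eqref{coer}, $\|\rho\|_2\le\|\nabla\xi\|_2+\|\nabla\td\|_3\|\xi\|_6\le C\sqrt\cR$.
H\"older's inequality now proves the assertion for smooth fields.

The functional $\ell$ is continuous on $W^{1,3}_{0,\sigma}\times W^{1,3}_0$, because
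$\tq\in L^3$ and $\td\in W^{1,\infty}\cap W^{2,3}$. So it suffices to approximate general
$\varphi$ and $\psi$ in $W^{1,3}$ by smooth ones without increasing the sup norms in the limit.
Extend both fields by zero. Let $\Psi_\varepsilon$ be the flow of a field in
$C_c^\infty(\R^3;\R^3)$ that points strictly outwards on $\partial\Omega$. For
$\varepsilon>0$, the fields
\[
\varphi_\varepsilon=\operatorname{adj}(\nabla\Psi_\varepsilon)\,\varphi\circ\Psi_\varepsilon,
\qquad\psi_\varepsilon=\psi\circ\Psi_\varepsilon
\]
have compact support in $\Omega$, and $\dv\varphi_\varepsilon=0$ by Piola's identity. They
converge to $\varphi$ and $\psi$ in $W^{1,3}$ as $\varepsilon\to0$, with
$\limsup\|\nabla\varphi_\varepsilon\|_\infty\le\|\nabla\varphi\|_\infty$ and
$\|\psi_\varepsilon\|_\infty=\|\psi\|_\infty$. Mollifying them completes the proof.
\end{proof}

\subsection{Relative energy inequality}

\begin{proof}[Proof of Theorem~\ref{thm}]
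We work at a.e.\ fixed time and choose
\[
\varphi=\tv,\qquad\psi=\td\times(\pt\td+\tv\cdot\nabla\td).
\]
Since $|\td|=1$, this choice gives $X\td=\pt\td$. The field $\psi$ vanishes on
$\partial\Omega$, because $\tv$ and $\pt\td$ do. Moreover,
\begin{align*}
\|\psi\|_\infty&\le\|\pt\td\|_\infty+L\|\tv\|_\infty,\qquad
\|\tq\|_3\le c\,(\|\nabla^2\td\|_3+\|\nabla\td\|_6^2),\\
\|\nabla\psi\|_3&\le\|\nabla\td\|_3\bigl(\|\pt\td\|_\infty+L\|\tv\|_\infty
+\|\nabla\tv\|_\infty\bigr)+\|\nabla\pt\td\|_3+\|\tv\|_\infty\|\nabla^2\td\|_3 .
\end{align*}
Hence
\begin{equation}\label{norms}
\|\psi\|_\infty+\|\nabla\psi\|_3+\|\tq\|_3^2+\kappa\le C\cK_0 .
\end{equation}

\emph{The identity.} Put $\tilde U=(\tv,\tz)$, $Y=(\tv,d\times p)$ and
$Z=U-Y=(u,z-d\times p)$. The pair on which $\cA$ acts in~\eqref{rel} is $-Z$. We
test~\eqref{mom} with $\tv$ and~\eqref{dir} with $d\times p\in L^3$, and use~\eqref{leslie}. As
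$\pt d+v\cdot\nabla d$ is orthogonal to $d$, the sum is
\begin{equation}\label{tested}
0=\langle\pt v-g,\tv\rangle+(v\cdot\nabla v,\tv)-\sigma(\tv)+(\pt d+v\cdot\nabla d,p)
+\cB_d(U,Y).
\end{equation}
Identity~\eqref{noether} without rotation gives, by density,
$(T^E(\td,\nabla\td),\nabla u)=(u\cdot\nabla\td,\tq)=(u\cdot\nabla\td,p)$. Thus~\eqref{A}
becomes
\begin{equation}\label{AZ}
\langle\cA,Z\rangle=\langle\pt\tv-g,u\rangle+(\tv\cdot\nabla\tv,u)-(u\cdot\nabla\td,p)
+(z,\psi)-(\psi\times d,p)+\cB_{\td}(\tilde U,Z).
\end{equation}
Now add \eqref{dR}, \eqref{tested} and~\eqref{AZ}. The terms with $g$, $\pt v$, $\pt\tv$ and
$\pt d$ cancel. For the others we use
\begin{gather*}
(v\cdot\nabla v,\tv)+(\tv\cdot\nabla\tv,u)=-(u\cdot\nabla\tv,u),\qquad
v\cdot\nabla d-u\cdot\nabla\td-\psi\times d=u\cdot\nabla\xi-Xd,\\
(Xd,p)+\kappa(d,\pt\td)=(Xd,\tq).
\end{gather*}
The last equation holds because $X$ is skew-symmetric in $L^2$ and $X\td=\pt\td$. We arrive at
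\begin{equation}\label{identity}
\cR'+\langle\cA,Z\rangle=\ell(\tv,\psi)-(u\cdot\nabla\tv,u)+(u\cdot\nabla\xi,p)
-\bigl[\cB_d(U,Z)-\cB_{\td}(\tilde U,Z)\bigr].
\end{equation}

\emph{The estimate.} By Proposition~\ref{prop:el}, \eqref{coer} and~\eqref{norms}, the first
two terms on the right have modulus at most $C\cK_0\cR$. Let
\[
Q=\cB_d(Z,Z)=\|V_du\|_2^2+\|z-d\times p\|_2^2 .
\]
Since $\|\nabla u\|_2^2=2\|\sy u\|_2^2$, we have $\|u\|_6+\|\nabla u\|_2\le c\sqrt Q$.
Integrating by parts in the term with $\kappa$, we bound the third term by
\[
|(u\cdot\nabla\xi,\tq)-\kappa(u\cdot\nabla\td,\xi)|
\le\|u\|_6\bigl(\|\nabla\xi\|_2\|\tq\|_3+\kappa\|\nabla\td\|_3\|\xi\|_2\bigr)
\le C\sqrt{Q\cK_0\cR}.
\]
The bracket in~\eqref{identity} equals $Q+\cB_d(Y,Z)-\cB_{\td}(\tilde U,Z)$. Because
$\tz=\td\times p$, the last two terms are the values of $\cB_h((\tv,h\times p),Z)$ at $h=d$ and
$h=\td$. The integrand of this form is a polynomial in $h$, linear in $(\nabla\tv,p)$ and
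linear in $(\nabla u,z-d\times p)$. Therefore
\[
|\cB_d(Y,Z)-\cB_{\td}(\tilde U,Z)|\le c\,r\sqrt Q,\qquad
r:=\bigl\||\xi|(|\nabla\tv|+|p|)\bigr\|_2 .
\]
Likewise, $V_dv-V_{\td}\tv=V_du+(V_d-V_{\td})\tv$ and $z-\tz=(z-d\times p)+\xi\times p$ give
$\sqrt\cW\le\sqrt Q+c\,r$. Finally, by \eqref{coer} and~\eqref{norms},
\[
r\le(\|\nabla\tv\|_3+\|\tq\|_3)\|\xi\|_6+\kappa\|\xi\|_2\le C\sqrt{\cK_0\cR}.
\]
These bounds show that all terms in~\eqref{identity} are integrable in time. With Young's
inequality, they give
\begin{equation}\label{diffineq}
\cR'+\frac12\cW+\langle\cA,Z\rangle\le-\frac12Q+C\sqrt{Q\cK_0\cR}+C\cK_0\cR
\le C\cK_0\cR\le\cK\cR .
\end{equation}
Multiply by $\exp(\int_s^t\cK)$ and integrate over $s\in(0,t)$. Since $\cR(0)=\cE_\kappa(0)$
and $\cR(t)\ge\frac12\cE(t)$, we obtain~\eqref{rel}.
\end{proof}

\begin{remark}[Weak-strong uniqueness]
If the test pair solves the system with the same initial values, then~\eqref{diffineq} gives
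$\cR\equiv0$. Hence $v=\tv$, $d=\td$ and $\cD=0$.
\end{remark}

\begin{remark}[Generating sequences]
The gradient structure was used only to prove $D_\cN=0$ in $\Omega$. That argument also works,
with $\chi=\chi(x,t)$, if the Young measure is generated on $\Omega\times(0,T)$ by a sequence
$d_j\to d$ in $L^2(L^2)$ for which $(1+|d_j|)(1+|\nabla d_j|)$ is bounded in $L^\infty(L^2)$.
\end{remark}

\section{Necessity of the two additional terms}\label{sec:ex}

\begin{proposition}
Let $C>0$ be an arbitrary function of $\|\nabla\td\|_{L^\infty(L^3)}$. In each of the following
cases there are a suitable measure-valued solution and a smooth test pair for which the
right-hand side of~\eqref{rel} is negative on a time interval.
\begin{enumerate}
\item[(a)] $\cK=\Kpr$ or $\cK=\Kpr+C\|\sk\tv\|_\infty$, with arbitrary material constants and
$g=0$.
\item[(b)] $\cK=\Kpr+CL^2$, with $\lambda=K_1=K_2=1$, $K_3=2$, $T=1$ and a suitably chosen $g$.
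\end{enumerate}
\end{proposition}

In both proofs we write $n(\vartheta)=\sin\vartheta\,e_1+\cos\vartheta\,e_3$ and take
$d_0=d_1=e_3$.

\begin{proof}[Proof of (a)]
Consider the state of rest $v=0$, $d=e_3$, $z=0$, with $\nu^o=\delta_0$ and $m_t=\mu_t=0$. For
$w\in C^\infty_{c,\sigma}$ and a scalar $\theta\in C_c^\infty(\Omega)$, take
$\tv=\varepsilon w$, and take $\td=n(\varepsilon\theta)$ for $t\le T/2$. After time $T/2$,
switch the angle off smoothly and then switch on an angle $\theta_*\in C_c^\infty(\Omega)$ with
$\|\nabla\theta_*\|_3=1$ and $\|\nabla\theta_*\|_\infty=L$. By dilation, $L$ can be as large as
we like. For small $\varepsilon$ we have $\|\nabla\td\|_{L^\infty(L^3)}=1$, so $C$ does not
depend on $L$.

For fixed $L$ and $\varepsilon\to0$, we have $\cK\to C$ uniformly on $[0,T/2]$. On this
interval, the right-hand side of~\eqref{rel} divided by $\varepsilon^2$ converges uniformly to
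\[
a(t)+\kappa\Bigl[\frac12\|\theta\|_2^2\exp(Ct)
+\frac{\exp(Ct)-1}C\bigl(\cF''(e_3)[\theta e_1,\theta e_1]+(M_{e_3}w,\theta e_2)\bigr)\Bigr],
\]
where $a$ is bounded and independent of $L$. Now
$2e_2\cdot M_{e_3}w=(\lambda-1)\partial_3w_1+(\lambda+1)\partial_1w_3$ does not vanish for all
$w$. So we can choose $w$ and $\theta$ with $(M_{e_3}w,\theta e_2)<0$. After multiplying $w$ by
a large number, the square bracket is at most $-1$ on $[T/4,T/2]$. It remains to take $L$, and
with it $\kappa$, large, and then $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of (b)]
We build oscillations whose stress has a skew-symmetric part. It is concentrated where the
test velocity rotates fast but has bounded strain. Assume $0\in\Omega$. We first fix a large
$N$ and then let $\varepsilon\to0$. The constants $c$ do not depend on $N$, while the
$O$-terms may.

\emph{The test pair.} Let $f$ be smooth, equal to $N$ near $0$ and zero on $[1,\infty)$, with
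$|sf'(s)|\le1$. The field $w=-f(|x|)\,e_2\times x$ is solenoidal. It satisfies $|\sy w|\le1$ and
$\|w\|_\infty+\|\nabla w\|_3\le c$, and $\curl w=-2Ne_2$ near $0$. Let $P=\Delta+\partial_3^2$.
Cut off the fundamental solution of $P$ outside $\{|x|\le2\}$, mollify it on a sufficiently
small scale, and multiply it by a fixed constant. This gives $\theta\in C_c^\infty(\R^3)$ with
\[
\int_{\R^3}|P\theta|\de x\le1,\qquad\int_{\R^3}P\theta\;e_2\cdot\curl w\de x\le-N/c .
\]
We take $\td=e_3$ and $\tv=\varepsilon w(x/\varepsilon)$. Then $L=\kappa=0$, the constant $C$
is fixed, and $0\le\cK\le cC$.

\emph{The director.} Put $d=n(\varepsilon^2t^4\theta(x/\varepsilon))$, $z=-d\times\pt d$ and
$b=z-d\times q$, where $q$ is the classical variational derivative at $d$. For $a\perp e_3$ we
have $\cF''(e_3)[a,a]=-(Pa,a)$ on $C_c^\infty$. Hence
\[
b=t^4(P\theta)(x/\varepsilon)\,e_2+O(\varepsilon^2t^3).
\]
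The field $b$ is orthogonal to $d$ and supported in a ball of radius $O(\varepsilon)$. Set
\[
S_*=|b|^{-1/2}\,b\otimes\bigl(d+|b|^{-1}b\times d\bigr),\qquad
\nu^o=\tfrac12(\delta_{\nabla d+S_*}+\delta_{\nabla d-S_*}),\qquad m_t=0,
\]
with $S_*=0$ where $b=0$. By Kinderlehrer and Pedregal~\cite{KP}, a Young measure with
uniformly bounded supports is generated by the gradients of a bounded sequence in
$W^{1,\infty}$ if its mean is the gradient of a Lipschitz map and it satisfies Jensen's
inequality for all quasiconvex functions. This applies here, since $S_*$ has rank at most one.

For $|h|=1$ and $a\perp h$ we have
$F(h,a\otimes\eta)=\frac12|a|^2(|\eta|^2+(h\cdot\eta)^2)$. Differentiating along a simultaneous
rotation of $h$ and $a$, and with respect to $\eta$, gives
\[
\tau(h,a\otimes\eta)=|a|^2(h\cdot\eta)\,h\times\eta,\qquad
T^E(h,a\otimes\eta):A=|a|^2\bigl(\eta\cdot A\eta+(h\cdot\eta)\,\eta\cdot Ah\bigr).
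\]
Consequently,
\begin{equation}\label{lam}
F(d,S_*)=\tfrac32|b|,\qquad\tau(d,S_*)=b,\qquad
T^E(d,S_*):\nabla\tv\le\tfrac12\,b\cdot\curl\tv+4|b| .
\end{equation}
Since $D_f=f(d,S_*)\,\mathrm dx$, equation~\eqref{z} holds.

\emph{The velocity.} The energy of the oscillations is supplied at a point $x_0\in\Omega$ with
$x_0\ne0$. Let $\phi$ have compact support in $\Omega\setminus\{0\}$, be smooth away from
$x_0$, and satisfy $\phi(x_0+\zeta)=\zeta_1\zeta_2|\zeta|^{-1/2}$ for small $\zeta$. Put
$v=\varepsilon^2(\partial_2\phi,-\partial_1\phi,0)\in H^1_{0,\sigma}$. For small $\varepsilon$,
the support of $v$ is disjoint from those of $d-e_3$, $b$ and $\tv$. Since $\lambda=1$, we have
$M_{e_3}v=e_3\times\nabla v_3=0$, so~\eqref{dir} holds.

Near $x_0$, the function $\partial_2v_2$ is homogeneous of degree $-1/2$ in $\zeta$, and it
equals $-\varepsilon^2|\zeta|^{-1/2}$ on the $\zeta_3$-axis. For small $\varepsilon$, the set
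$\{-12/t\le\partial_2v_2\le-6/t\}$ therefore has measure at least $c_\varepsilon t^6$, with
$c_\varepsilon>0$. Let $\mu_t$ be uniformly distributed on this set with total mass
$\varepsilon^3t^3$, and let $\nu^\mu=\delta_{e_2\otimes e_2\otimes e_2}$. The density of $\mu_t$
is bounded in $L^2$ uniformly in $t$. Thus~\eqref{mom} defines a force
$g\in L^\infty((H^1_{0,\sigma})^*)$, and
\[
\langle g,v\rangle-\|V_dv\|_2^2=-2\int_\Omega\partial_2v_2\de\mu_t
\in[12\varepsilon^3t^2,\,24\varepsilon^3t^2].
\]
The energy inequality~\eqref{en} follows for small $\varepsilon$, because
\[
\cF(d)+\tfrac32\|b\|_1+\tfrac12\varepsilon^3t^3+\int_0^t\|z\|_2^2\de s
\le(2+O(\varepsilon^2))\,\varepsilon^3t^3\le4\varepsilon^3t^3 .
\]
So we have constructed a suitable measure-valued solution.

\emph{Failure of~\eqref{rel}.} We have $\cE_\kappa(0)=O(\varepsilon^4)$. By \eqref{A},
\eqref{mom} and~\eqref{lam},
\begin{align*}
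\langle\cA,(\tv-v,-z)\rangle
&=\langle g,v\rangle+\sigma(\tv)+\|V_{e_3}\tv\|_2^2+(z,M_d\tv-M_{e_3}\tv)\\
&\le\varepsilon^3\bigl(c-Nt^4/c\bigr)+O(\varepsilon^4).
\end{align*}
For $t\in[\frac12,1]$, the right-hand side of~\eqref{rel} is therefore at most
$\varepsilon^3(c\exp(cC)-N/c)+O(\varepsilon^4)$. This is negative if we choose $N$ large and
then $\varepsilon$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS}
Y.~Brenier, C.~De~Lellis, and L.~Sz\'ekelyhidi, Jr.
Weak-strong uniqueness for measure-valued solutions.
\emph{Comm. Math. Phys.}, 305:351--361, 2011.

\bibitem{Daf79}
C.~M. Dafermos.
The second law of thermodynamics and stability.
\emph{Arch. Ration. Mech. Anal.}, 70:167--179, 1979.

\bibitem{Daf86}
C.~M. Dafermos.
Quasilinear hyperbolic systems with involutions.
\emph{Arch. Ration. Mech. Anal.}, 94:373--389, 1986.

\bibitem{FGSW}
E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda, and E.~Wiedemann.
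Dissipative measure-valued solutions to the compressible Navier--Stokes system.
\emph{Calc. Var. Partial Differential Equations}, 55:141, 2016.

\bibitem{GLT}
J.~Giesselmann, C.~Lattanzio, and A.~E. Tzavaras.
Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics.
\emph{Arch. Ration. Mech. Anal.}, 223:1427--1484, 2017.

\bibitem{KP}
D.~Kinderlehrer and P.~Pedregal.
Characterizations of Young measures generated by gradients.
\emph{Arch. Ration. Mech. Anal.}, 115:329--365, 1991.

\bibitem{KS}
K.~Koumatos and S.~Spirito.
Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions.
\emph{Comm. Pure Appl. Math.}, 72:1288--1320, 2019.

\bibitem{Lapp}
R.~Lasarzik.
Approximation and optimal control of dissipative solutions to the Ericksen--Leslie system.
\emph{Numer. Funct. Anal. Optim.}, 40:1721--1767, 2019.

\bibitem{L}
R.~Lasarzik.
Dissipative solution to the Ericksen--Leslie system equipped with the Oseen--Frank energy.
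\emph{Z. Angew. Math. Phys.}, 70:8, 2019. Statements and numbering refer to arXiv:2001.02131.

\bibitem{Lmv}
R.~Lasarzik.
Measure-valued solutions to the Ericksen--Leslie model equipped with the Oseen--Frank energy.
\emph{Nonlinear Anal.}, 179:146--183, 2019.

\bibitem{Lws}
R.~Lasarzik.
Weak-strong uniqueness for measure-valued solutions to the Ericksen--Leslie model equipped
with the Oseen--Frank free energy.
\emph{J. Math. Anal. Appl.}, 470:36--90, 2019.

\bibitem{LR}
R.~Lasarzik and M.~E.~V. Reiter.
Analysis and numerical approximation of energy-variational solutions to the Ericksen--Leslie
equations. arXiv:2210.17242, 2022.

\bibitem{Laux}
T.~Laux.
Gradient flows of quasiconvex energies: existence and weak-strong uniqueness.
arXiv:2612.37093, 2026.

\bibitem{Lions}
P.-L. Lions.
\emph{Mathematical Topics in Fluid Mechanics, Vol.~1}.
Clarendon Press, Oxford, 1996.

\end{thebibliography}
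\end{document}
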